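# Bounding Superradiant Instabilities in Fluid Laboratories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cylinder spinning in a fluid amplifies sound and surface waves, with a gain that can be made arbitrarily large by tuning its impedance. The growth rates of the accompanying instabilities, however, have been computed only for particular impedances. Here we treat all causal, passive materials at once. For a cylinder of angular velocity $\Omega$ inside a rigid mirror, we prove that the growth rates of *all* unstable modes with azimuthal number $m$ add up to at most $(m^2\Omega^2-\omega_{m1}^2)/(2m\Omega)$, where $\omega_{m1}$ is the lowest cavity frequency for that $m$. The bound is sharp and is independent of the number of unstable modes. For an open basin, or any passive outer wall, the total is at most $m\Omega/2$. We also find the wall that produces the fastest mode in a given basin and the exact number of unstable modes of the "acoustic bomb". Finally, we construct subcritical cylinders with arbitrarily large gain that are stable for every $m$.

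***Introduction.—*** A rotating absorber amplifies waves whose frequency satisfies $0<\omega<m\Omega$ [1]. A mirror turns this gain into exponential growth, as in the black hole bomb of Press and Teukolsky [2,3]. Amplification has now been measured for water waves [4] and for sound [5], and bombs have been built in an electromagnetic circuit [6] and around a draining vortex [7].

A simple fluid model of these effects was proposed by Cardoso, Coutant, Richartz and Weinfurtner [8]. It consists of a cylinder of impedance $Z$ rotating in a fluid at rest. They showed that the amplification factor is unbounded as a function of $Z$, and identified a local instability and a confined one, the "acoustic bomb". For $Z=1-i$ and $m=1$, their numerical growth rates are about $0.01\,\Omega$ for a subcritical cylinder and $\Omega/8$ for a supercritical one. A bulk absorber in a cavity was later studied numerically in Ref. [9]. Since neither the gain per reflection nor the number of unstable modes is bounded, it is natural to ask whether a better material could make the bomb arbitrarily fast.

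The closest general results are Howard's semicircle theorem [10] and its extensions to compliant walls [11,12]. A similar estimate was recently obtained for a charged black hole in a cavity [13]. These results constrain one mode at a time. Applied to $n$ unstable modes, Howard's argument allows a total growth rate of $n\,m\Omega/2$.

In this letter we show that the factor $n$ can be removed, and we obtain the sharp correction due to the mirror. All the unstable modes together obey the limit that a single optimal mode can reach. The proof borrows two tools. One is the estimate of eigenvalue sums on invariant subspaces, as in non-selfadjoint Lieb–Thirring inequalities [14]. The other is the use of positive kernels and hereditary polynomials from Pick interpolation [15].

***The setup.—*** We use the model of Ref. [8]. An inviscid fluid at rest, of density $\rho_0$ and wave speed $c$, fills the region $R_0<r<R_1$. The inner cylinder rotates with angular velocity $\Omega>0$. Perturbations $u(r)e^{im\phi-i\omega t}$ of the velocity potential obey

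$$\frac1r(ru')'+\Big(\frac{\omega^2}{c^2}-\frac{m^2}{r^2}\Big)u=0, \tag{1}$$

$$\frac{u'}{u}\Big|_{R_0}=-\frac{i\widetilde\omega}{cZ(\widetilde\omega)},\qquad \frac{u'}{u}\Big|_{R_1}=\frac{i\omega}{cZ^{\rm ext}(\omega)}, \tag{2}$$

where $\widetilde\omega=\omega-m\Omega$ and impedances are in units of $\rho_0c$. A rigid mirror has $Z^{\rm ext}=\infty$. In an open basin, the outer condition is $u\propto H_m(\omega r/c)$, with $H_m=J_m+iY_m$. We write $\sigma=\omega/(m\Omega)=\sigma_R+i\sigma_I$ and $\alpha=\Omega R_0/c$.

We assume only that each wall is causal and passive in its own rest frame, with a real response to real forcing. This means that its impedance is analytic for $\operatorname{Im}\nu>0$ and satisfies there

$$\operatorname{Re}Z(\nu)>0,\qquad Z(-\bar\nu)=\overline{Z(\nu)}. \tag{3}$$

We call such walls, and also rigid ones, *passive*. They may have any number of resonances. A constant such as $1-i$ violates the second condition and can describe a material only over a limited band.

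The mode frequencies are the zeros of

$$F=f+g,\qquad f(\omega)=\frac{R_0u'(R_0)}{u(R_0)},\qquad g(\omega)=\frac{iR_0\widetilde\omega}{cZ(\widetilde\omega)}, \tag{4}$$

where $u$ solves Eq. (1) with the outer condition. A mode is unstable if $\operatorname{Im}\omega>0$. We take $m\ge1$, since negative $m$ follows by complex conjugation and $m=0$ is always stable.

***Superradiant instabilities: the total growth rate.—*** Let $\omega_{m1}<\omega_{m2}<\dots$ be the positive eigenfrequencies of the annulus with both walls rigid. Set $\omega_*=\omega_{m1}$ for a rigid mirror, and $\omega_*=0$ for any other passive outer wall or for an open basin. Our main result is the following.

*For every passive cylinder, there are no unstable modes if $m\Omega\le\omega_*$. Otherwise the unstable frequencies $\omega_j$, counted with multiplicity, satisfy*

$$\boxed{\;\sum_j\operatorname{Im}\omega_j\;\le\;\frac{m^2\Omega^2-\omega_*^2}{2m\Omega}\;} \tag{5}$$

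The sum includes both the local and the confined modes of Ref. [8]. In particular, the $j$th fastest mode grows at no more than $1/j$ times the right-hand side. Rayleigh's principle gives $\omega_{m1}>mc/R_1$, so for a rigid mirror with $\Omega R_1>c$,

$$\sum_j\operatorname{Im}\omega_j<\frac{m\Omega}{2}\Big(1-\frac{c^2}{\Omega^2R_1^2}\Big). \tag{6}$$

The proof is given in the Supplemental Material. It uses the parameters

$$\kappa=\frac{\omega_*}{m\Omega},\qquad \sigma_0=\frac{1+\kappa^2}{2},\qquad\gamma=\frac{1-\kappa^2}{2}.$$

An argument like Howard's first confines each unstable mode to the half-disc

$$|\sigma-\sigma_0|\le\gamma,\qquad\sigma_I>0. \tag{7}$$

We then show that the angular momentum carried outside the cylinder defines a norm on superpositions of unstable modes, and that this norm never grows at a rate above $\gamma m\Omega$. The torque is the product of two boundary amplitudes, so it is positive on at most one dimension of this space. Taking a trace gives Eq. (5).

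A semicircle theorem alone does not imply such a bound. Three streams with Doppler shifts $U=-1,0,1$ and dispersion relation $\sum_U(\omega-U)^{-2}=0$ have $3\omega^4+1=0$. Both growing roots lie in the unit half-disc, but their growth rates add up to $\sqrt2\,3^{-1/4}>1$.

*Sharpness.—* Consider a wall that acts as a massless, lossless spring, $Z=ic/(\ell\nu)$ with $\ell>0$, so that $g=R_0\ell\,\widetilde\omega^2/c^2$. For a rigid mirror, write

$$f=M_0(\omega^2-\omega_*^2)+\delta f,\qquad M_0=\frac{f'(\omega_*)}{2\omega_*}>0.$$

Choose $R_0\ell/c^2=M_0\sigma_0/\gamma$ and put $\sigma=\sigma_0+\gamma\xi$. Then

$$\frac{F}{M_0m^2\Omega^2\gamma}=\xi^2+1+\frac{\delta f}{M_0m^2\Omega^2\gamma}. \tag{8}$$

If the last term tends to zero uniformly for bounded $\xi$, Hurwitz's theorem gives a root with $\xi\to i$. The ratio of the two sides of Eq. (5) then tends to one. This happens in two limits.

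The first is $m\Omega\downarrow\omega_{m1}$, in a basin of *any* size. There $\gamma\to0$ and $\delta f=O(\gamma^2)$.

The second is a narrow gap, $d=R_1-R_0\to0$, at *any* fixed $\Omega R_1/c>1$. Integrating Eq. (1) across the gap gives

$$f=\frac{R_1d}{c^2}\Big(\omega^2-\frac{m^2c^2}{R_1^2}\Big)+O(d^2).$$

Hence $\omega_*\to mc/R_1$ and $\delta f/M_0=O(d)$. Equation (6) is therefore optimal for every $m$ and every $\Omega R_1/c>1$.

For $\omega_*=0$, line both sides of a narrow gap with the same spring. As $d\to0$, the mode equation becomes $\omega^2+\widetilde\omega^2=0$, with root $\omega=m\Omega(1+i)/2$. The rate $m\Omega/2$ is thus approached however slowly the cylinder turns. This is the Kelvin–Helmholtz relation, which also governs sheared metal plates across a vanishing gap [16]. In all three cases, a small resistance moves the root only slightly.

*The fastest wall.—* For a single mode, the optimum can be found exactly in every basin. A frequency with $\operatorname{Im}\omega>0$ is a mode of some passive cylinder if and only if

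$$0<\sigma_R<1,\qquad\operatorname{Im}\big[f(\omega)/\widetilde\omega^2\big]\ge0. \tag{9}$$

If this set is not empty, its highest point is realized by a massless, lossless spring. No combination of resonators and absorbers gives a faster mode. Both statements are proved in the Supplemental Material.

As an example, take the open basin with $\alpha\to\infty$. Then $f/(m\alpha)\to i\sigma$, and the second condition becomes $\operatorname{Re}(\sigma+1/\sigma)\ge2$. Its boundary is $\sigma_I=|\sigma|(1-|\sigma|^2)/(1+|\sigma|^2)$, which peaks at $|\sigma|^2=\sqrt5-2$. The fastest possible local instability therefore has

$$\frac{\operatorname{Im}\omega}{m\Omega}\to\Big(\frac{\sqrt5-1}{2}\Big)^{5/2}\approx0.300. \tag{10}$$

*Onset of the bomb.—* Call a passive wall *dissipative* if $1/Z$ continues analytically across the real axis and has positive real part at real $\nu\neq0$. For every dissipative cylinder inside a rigid mirror, we show in the Supplemental Material that the number of unstable modes is exactly

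$$n_m=\#\{n:\ \omega_{mn}<m\Omega\}. \tag{11}$$

The corresponding crossings were observed numerically for a bulk absorber in Ref. [9].

Trial functions supported near the mirror show that $\omega_{m1}/m\to c/R_1$ as $m\to\infty$. Hence the bomb is unstable for some $m$ if and only if $\Omega R_1>c$, whatever the dissipative material. This is the counterpart of the Hawking–Reall criterion for rotating black holes in anti-de Sitter space [17]. As the basin widens, $n_m$ grows without limit, while the total growth rate stays below $m\Omega/2$.

***Scattering off a stable cylinder.—*** The large gains of Ref. [8] were obtained by choosing the impedance for a single azimuthal number. A scattering experiment requires a causal wall that is stable for all $m$ at once. We now construct one for every $0<\alpha<1$.

In the open basin, put $x=m\alpha\sigma$ and

$$\zeta_m=i\,\frac{1-\sigma}{\sigma}\frac{H_m(x)}{H_m'(x)},$$

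so that $F=f\,(1-\zeta_m/Z)$. For $0<\sigma<1$, Eq. (2) and the Wronskian of the Bessel functions give the amplification factor $A_{\omega m}$ and the real part of $\zeta_m$:

$$1+A_{\omega m}=\left|\frac{Z+\bar\zeta_m}{Z-\zeta_m}\right|^2,\qquad \operatorname{Re}\zeta_m=\frac{2m\alpha(1-\sigma)}{\pi|xH_m'(x)|^2}. \tag{12}$$

Define the critical resistance

$$\mathcal R_c(\alpha)=\max_{m\ge1,\ 0<\sigma<1}\operatorname{Re}\zeta_m. \tag{13}$$

This maximum exists. On $(0,m]$ one has $Y_m<0<Y_m'$ [18], so $xY_m'$ decreases there by Bessel's equation. Thus $\operatorname{Re}\zeta_m\le2/[\pi m\alpha\,Y_m'(m\alpha)^2]$, which decays exponentially in $m$ by Debye's expansion [18]. Moreover, $\operatorname{Re}\zeta_m$ tends to zero at both ends of the band.

A dissipative wall with $\operatorname{Re}Z>\mathcal R_c$ at all real $\nu\ne0$ is stable for every $m$ (see the Supplemental Material). Take the damped oscillator

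$$Z=\mathcal R+i(k/\nu-\mu\nu),$$

and choose $k,\mu>0$ so that $\operatorname{Im}Z=\operatorname{Im}\zeta_m$ at a maximizer of Eq. (13). For $\mathcal R>\mathcal R_c$ this wall is stable, and its gain at that frequency is

$$A_{\omega m}=\frac{4\mathcal R\mathcal R_c}{(\mathcal R-\mathcal R_c)^2}, \tag{14}$$

which diverges as $\mathcal R\downarrow\mathcal R_c$.

The threshold cannot be lowered. At the maximizer, $\partial_\omega(Z-\zeta_m)$ is purely imaginary, and the remaining freedom in $(k,\mu)$ lets us make it nonzero. The root of $Z=\zeta_m$ then crosses the real axis transversally at $\mathcal R=\mathcal R_c$, so it is unstable for slightly smaller $\mathcal R$.

***Final Remarks.—*** The choice of material can raise the gain of a stable cylinder without limit, but it cannot raise the total growth rate above Eq. (5). Producing many unstable modes only divides the available rate among them.

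The bound $m\Omega/2$ does not depend on the particular slip condition (2). The Ingard–Myers condition [19], which imposes continuity of displacement across a thin boundary layer, gives $f/\omega^2+g/\widetilde\omega^2=0$. This is equivalent to $-\omega^2/f-\widetilde\omega^2/g=0$. Each term again has the form $i\nu/Z(\nu)$ for a passive $Z$, with $\nu=\omega$ or $\widetilde\omega$, so the same proof applies with $\omega_*=0$.

Our results concern the linear, inviscid model with the fluid at rest. In a laboratory, the boundary layer will limit how narrow the gap can be. For a wide basin far above onset, Eq. (5) holds but need not be attained. There Eq. (9) gives the exact optimum for the fastest mode, while the exact optimum for the sum remains open.

## Supplemental Material

### I. Energy kernels for the walls and the fluid

We choose the unit of time so that $m\Omega=1$. Then $\omega=\sigma$ and $\omega_*=\kappa$.

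A *kernel* is a function $k(z,w)$ on $\operatorname{Im}z,\operatorname{Im}w>0$ that is analytic in $z$ and $\bar w$. Let $L,L'$ be finite linear combinations of point evaluations of a function and its derivatives. We define $k(L,L')$ by applying $L$ in $z$ and the complex conjugate of $L'$ in $w$. For example, the kernel $\varphi(z)\overline{\chi(w)}$ gives $L\varphi\,\overline{L'\chi}$.

A kernel is *positive* if $k(L,L)\ge0$ for all $L$. Multiplication by $P(z)\overline{P(w)}$, with $P$ a polynomial, preserves positivity.

*The walls.* If $Z$ satisfies Eq. (3), so does $1/Z$. Cauer's representation of such functions [20] states that

$$\frac{i\nu}{Z(\nu)}=\nu^2\Big[a+\int_{[0,\infty)}\frac{d\tau(\lambda)}{\lambda^2-\nu^2}\Big], \tag{S1}$$

with $a\ge0$ and $\tau$ a positive measure satisfying $\int d\tau/(1+\lambda^2)<\infty$. Conversely, every such pair $(a,\tau)$ defines a passive wall. The kernels

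$$M_Z=a+\int\frac{\lambda^2\,d\tau}{(\lambda^2-z^2)(\lambda^2-\bar w^2)},\qquad K_Z=\int\frac{z^2\bar w^2\,d\tau}{(\lambda^2-z^2)(\lambda^2-\bar w^2)}$$

are positive, and $z^2M_Z-K_Z=iz/Z(z)$ for every $w$.

For the rotating wall, let $M_2$ and $K_2$ be $R_0/c$ times these kernels, evaluated at $(z-1,w-1)$. Then

$$g(z)=(z-1)^2M_2-K_2. \tag{S2}$$

*The fluid.* Let $u_z$ solve Eq. (1) at frequency $z$, with the outer condition. Define the positive kernels

$$M_1=\frac1{c^2}\int_{R_0}^{R_1}u_z\bar u_w\,r\,dr+\frac{R_1}{c}M_{Z^{\rm ext}}\,u_z(R_1)\bar u_w(R_1),$$

$$K_1=\int_{R_0}^{R_1}\Big(u_z'\bar u_w'+\frac{m^2}{r^2}u_z\bar u_w\Big)r\,dr+\frac{R_1}{c}K_{Z^{\rm ext}}\,u_z(R_1)\bar u_w(R_1).$$

The boundary terms are absent for a rigid mirror. They are also absent in the open basin, where $u_z$ decays exponentially.

Multiplying Eq. (1) by $r\bar u_w$ and integrating by parts gives

$$R_0u_z'(R_0)\bar u_w(R_0)=z^2M_1-K_1.$$

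At $w=z$ the right-hand side is nonzero, because $M_1(z,z)>0$, $K_1(z,z)\ge0$ and $z^2\notin[0,\infty)$. We may therefore normalize $u_z(R_0)=1$. Then $f$ is analytic and nonzero in the upper half-plane, and

$$f(z)=z^2M_1-K_1. \tag{S3}$$

The same sign argument, with the unshifted wall kernels added, excludes unstable modes with $m=0$.

For a rigid mirror, Rayleigh's principle applied to the function $r\mapsto Lu_z(r)$ shows that $K_1-\kappa^2M_1$ is positive. In the other cases $\kappa=0$. Hence

$$M=M_1+M_2,\qquad K=K_1-\kappa^2M_1+K_2$$

are always positive, and

$$F(z)=(z^2-\kappa^2)M_1+(z-1)^2M_2-K. \tag{S4}$$

### II. The sum of the growth rates

*The space of unstable modes.* Take any finite set of zeros $z_j$ of $F$ in the upper half-plane. Let $V$ be the span of the functionals $\varphi\mapsto\varphi^{(l)}(z_j)$, with $l$ smaller than the multiplicity of $z_j$. Define $\Lambda$ on $V$ by $(\Lambda L)\varphi=L(z\varphi)$. Its eigenvalues are the $z_j$, with their multiplicities, and its eigenvectors are multiples of the evaluations at the $z_j$.

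We write $k\doteq k'$ if $k-k'=F(z)k_1+\overline{F(w)}k_2$ for some kernels $k_1,k_2$. In that case $k$ and $k'$ define the same form on $V$. The relation is preserved under multiplication by any kernel.

Put $s=z+\bar w$. Subtract from Eq. (S4) the corresponding formula for $\overline{F(w)}$, and divide by $z-\bar w$, which never vanishes. This gives $sM_1+(s-2)M_2\doteq0$, that is,

$$M_1\doteq\tfrac12(2-s)M,\qquad M_2\doteq\tfrac12sM. \tag{S5}$$

Substituting back into Eq. (S4), we find

$$K\doteq(\sigma_0s-z\bar w-\kappa^2)M=\big[\gamma^2-(z-\sigma_0)(\bar w-\sigma_0)\big]M. \tag{S6}$$

Evaluate these relations at $z=w=z_j=\sigma_R+i\sigma_I$. Since $M_1>0$ there, Eq. (S5) gives $\sigma_R<1$. Since $K\ge0$, Eq. (S6) gives

$$\sigma_I^2\le(\sigma_R-\kappa^2)(1-\sigma_R).$$

Thus $\kappa^2<\sigma_R<1$. Unstable modes therefore require $\kappa<1$, and they satisfy Eq. (7).

*Angular momentum and torque.* Define

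$$N=sM_1,\qquad T=\frac{z-\bar w}{2i}\,N=\frac{f(z)-\overline{f(w)}}{2i}, \tag{S7}$$

where the last equality follows from Eq. (S3). We claim that, as forms on $V$,

$$-\gamma N\le T\le\gamma N. \tag{S8}$$

Introduce $p=i(z-\sigma_0)/\gamma$ and $q=-i(\bar w-\sigma_0)/\gamma$. Then

$$2-s=\gamma(2+ip-iq),\qquad s=2\kappa^2+\gamma(2-ip+iq),\qquad\frac{z-\bar w}{2i}=-\frac\gamma2(p+q).$$

Equations (S5) and (S6) now give

$$K\doteq\gamma^2(1-pq)M,\qquad \gamma N-T\doteq\frac{\gamma^2}{4}\big(2\kappa^2h_0+\gamma h_1\big)M, \tag{S9}$$

where

$$h_0=(2+ip-iq)(2+p+q),\qquad h_1=\big[4+(p-q)^2\big](2+p+q).$$

For a polynomial $P$, write $|P(p)|^2$ for $P(p)\bar P(q)$, where $\bar P$ has the conjugate coefficients. The following polynomial identities can be checked by expansion:

$$h_0=|(1+p)(1+ip)|^2+(1-pq)\big(1+|p+1-i|^2\big), \tag{S10}$$

$$h_1=|1+p+p^2+p^3|^2+(1-pq)\big(2+|2+p|^2+|1+p+p^2|^2\big). \tag{S11}$$

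Together with Eq. (S9), they express $\gamma N-T$ on $V$ as a combination, with nonnegative coefficients, of kernels $|P|^2M$ and $|P|^2K$. All of these are positive, so $T\le\gamma N$.

The substitution $(p,q)\to(-q,-p)$ preserves $p-q$ and $pq$, reverses the sign of $p+q$, and maps squares $|P|^2$ to squares. Applied to Eqs. (S10) and (S11), it gives $\gamma N+T\ge0$ in the same way. This proves Eq. (S8).

*Definiteness.* Equation (S8) implies $N\ge0$ on $V$. Suppose that $N(L,L)=0$. Both nonnegative forms $\gamma N\pm T$ then vanish at $L$, so the Cauchy–Schwarz inequality gives $N(L,\cdot)=T(L,\cdot)=0$. By Eq. (S7),

$$2i\,T(L,L')=N(\Lambda L,L')-N(L,\Lambda L'), \tag{S12}$$

and therefore $N(\Lambda L,\cdot)=0$ as well.

The null space of $N$ is thus invariant under $\Lambda$. If it were nontrivial, it would contain the evaluation at some $z_j$. This is impossible, because $N(z_j,z_j)=2\sigma_RM_1(z_j,z_j)>0$. Hence $N$ is an inner product on $V$.

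*The trace.* Let $B=(\Lambda-\Lambda^\dagger)/(2i)$, with the adjoint taken in this inner product. Then $B$ is selfadjoint and $\operatorname{tr}B=\sum_j\operatorname{Im}z_j$. By Eq. (S12), $T(L,L)=N(BL,L)$, so Eq. (S8) shows that every eigenvalue of $B$ is at most $\gamma$.

On the other hand, Eq. (S7) gives

$$T(L,L)=\operatorname{Im}\big(Lf\;\overline{L1}\big),$$

which vanishes whenever $L1=0$. Every two-dimensional subspace of $V$ contains a nonzero $L$ with $L1=0$. Consequently $B$ has at most one positive eigenvalue, counted with multiplicity, and

$$\sum_j\operatorname{Im}z_j=\operatorname{tr}B\le\gamma.$$

Since the finite set of zeros was arbitrary, restoring units proves Eq. (5).

### III. The optimal wall and the number of unstable modes

*The optimal wall.* Every unstable mode has $0<\sigma_R<1$. In this strip $\operatorname{Im}\widetilde\omega^2<0$, so Eq. (S1) gives $\operatorname{Im}(g/\widetilde\omega^2)\le0$. Since $f=-g$ at a mode, Eq. (9) is necessary.

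Conversely, let $\omega$ satisfy Eq. (9), and solve $a\widetilde\omega^2-b=-f(\omega)$ for real $a,b$. Equation (S3) gives $\operatorname{Im}f>0$, hence $a>0$. Also

$$\operatorname{Im}(f/\widetilde\omega^2)=b\operatorname{Im}\widetilde\omega^{-2},\qquad \operatorname{Im}\widetilde\omega^{-2}>0,$$

so $b\ge0$. The function $g=a\widetilde\omega^2-b$ has the form (S1), with $\tau$ concentrated at $\lambda=0$. It therefore describes a passive wall with a mode at $\omega$.

The set (9) is relatively closed in the half-disc (7), so it has a highest point if it is not empty. There $b=0$, because $b>0$ is an open condition. The optimal wall is thus a pure spring.

*The closed basin.* Let the wall be dissipative and the mirror rigid, with $\kappa<1$. Normalize the solution instead by $u(R_1)=1$, $u'(R_1)=0$, so that it is entire in $\omega$ and real for real $\omega$. For $0\le\epsilon\le1$, the modes of the passive wall $Z/\epsilon$ are the zeros of

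$$W_\epsilon=R_0u'(R_0)+\epsilon\,g\,u(R_0).$$

The unstable zeros stay in the half-disc (7). Their number can therefore change only through a real zero in $[0,1]$.

For $0\le\omega<1$ we have $\operatorname{Im}g<0$. A zero with $\epsilon>0$ would then force $u(R_0)=u'(R_0)=0$, which is impossible.

At $\omega=1$ we have $g=0$, so there is a zero only if $1$ is a cavity frequency. In that case the zero is present for all $\epsilon$. It is simple, because $g'(1)$ is purely imaginary, while Eq. (S3) gives $f'=2\omega M_1>0$ at the cavity frequencies. No other zero can therefore reach it.

The number of unstable modes is thus constant for $0<\epsilon\le1$. As $\epsilon\to0$, the zeros near the half-disc approach the simple zeros $\omega_{mn}$ of $W_0$, with displacement

$$\delta\omega=-\epsilon\,\frac{g(\omega_{mn})}{f'(\omega_{mn})}+O(\epsilon^2).$$

This has positive imaginary part for each $\omega_{mn}<1$, which proves Eq. (11).

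*The open basin.* Let the wall be dissipative, with $\operatorname{Re}Z>\mathcal R_c$. The function $f+\epsilon g$ is continuous up to the real segment $[0,1]$, with $f(0)=-m$. It has no zero on that segment for any $0\le\epsilon\le1$:

- At $\omega=0$, $f$ is real and nonzero, while $\operatorname{Im}g\ne0$.
- At $\omega=1$, $g=0$ and $f\ne0$.
- In between, a zero requires $Z=\epsilon\zeta_m$, which contradicts $\operatorname{Re}Z>\mathcal R_c$.

The unstable zeros are again confined by Eq. (7), so their number is independent of $\epsilon$. At $\epsilon=0$ there are none, since $f$ does not vanish in the upper half-plane. The wall is therefore stable for every $m$.
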